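\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\hga}{{\hat\gamma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks[1]

\begin{document}
\title[Sharp profile decompositions]{Sharp profile decompositions of fractional Schr\"odinger equations in spherical coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fractional Schr\"odinger equation of order $\al$ in $\R^{1+d}$, $d\ge2$, without radial symmetry. We determine exactly the orders $\al$ and the gains of angular regularity for which a linear profile decomposition by scaling and time translation holds in $L^q_tL^r_\rho H^s_\sigma$, $2<q,r<\infty$. In the borderline cases with $\al<2d$ we prove a decomposition with a second kind of profile. We also obtain the Strichartz estimates with optimal angular smoothing for $\al>1$, including the radial endpoint $(q,r)=(2,\frac{4d-2}{2d-3})$.
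\end{abstract}

\maketitle

\section{Introduction}

We study the loss of compactness for the equation
\begin{equation}\label{eqn}
iu_t+(-\Delta)^{\al/2}u=0,\qquad u(0)=f\in L^2_\rho H^\ga_\sigma,\qquad (t,x)\in\R^{1+d},
\end{equation}
where $d\ge2$ and $\al>0$. We write $x=\rho\sigma$ with $\sigma\in S^{d-1}$, $D_\sigma=(1-\Delta_\sigma)^{1/2}$, and
\[
\|f\|_{L^r_\rho H^\ga_\sigma}^r=\int_0^\infty\|D_\sigma^\ga f(\rho\,\cdot)\|_{L^2(S^{d-1})}^r\,\rho^{d-1}d\rho .
\]
With $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, the solution is $U(t)f=\mathcal F^{-1}e^{it|\xi|^\al}\widehat f$. A pair $(q,r)$ is \emph{$\al$-admissible} if $\frac\al q+\frac dr=\frac d2$. For such a pair the norms of $f$ in $L^2_\rho H^\ga_\sigma$ and of $U(\cdot)f$ in $L^q_tL^r_\rho H^{\ga+\hga}_\sigma$ are invariant under
\[
\Gamma_{h,t}f=U(t)\big[h^{-d/2}f(\cdot/h)\big],\qquad h>0,\ t\in\R .
\]
A profile decomposition tells us whether these symmetries are the only obstruction to compactness. It is a basic tool for critical problems such as the mass-critical Hartree equation. Throughout we put
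\[
\delta=\frac12-\frac1r,\qquad
\ga_*=\ga_*(q,r)=\min\Big\{\Big(d-\frac12\Big)\delta-\frac1q,\ (d-1)\delta\Big\}.
\]

Profile decompositions for dispersive equations go back to \cite{bage,meve}. For \eqref{eqn}, Cho, Hwang, Kwon and Lee treated radial data with $\frac{2d}{2d-1}<\al<2$ in \cite{rad}. In \cite[Theorem 1.1]{chkl} they removed the symmetry when
\begin{equation}\label{old}
d\ge3,\qquad \frac d{d-1}<\al<2,\qquad \ga\ge0,\qquad \hga<(d-1)\delta-\frac1q ,
\end{equation}
and they remarked that the condition on $\hga$ is not optimal. We are not aware of a later improvement of that theorem.

More is known about the underlying estimates. For radial, frequency-localized data the $L^2\to L^q_tL^r_x$ estimate holds when $\ga_*\ge0$ and $(q,r)\ne(2,\frac{4d-2}{2d-3})$ \cite{guwa,cholee,ke}. Guo \cite{guo} extended this to general data in $L^q_tL^r_\rho L^2_\sigma$ for $\al>1$, apart from the line $\ga_*=0$ when $d=2$. See \cite{schippa} for consequences in $L^q_tL^r_x$, and \cite{glny} for angular smoothing at $(q,r)=(2,\infty)$. The pair $(2,\frac{4d-2}{2d-3})$ is left open in \cite{cholee,guo,glny}, even for radial data and $\al=2$, and it is still excluded in \cite{jxz}.

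Our main theorem replaces \eqref{old} by a necessary and sufficient condition.

\begin{thm}\label{main}
Let $d\ge2$, $\al>0$, $\ga,\hga\in\R$, and let $2<q,r<\infty$ be $\al$-admissible. Assume that
\begin{equation}\label{range}
\al>\frac{2d}{2d-1}\qquad\text{and}\qquad\hga<\ga_*(q,r).
\end{equation}
If $\|u_n\|_{L^2_\rho H^\ga_\sigma}\le1$, then along a subsequence there are $\phi^j\in L^2_\rho H^\ga_\sigma$ and $(h_n^j,t_n^j)$, $j\ge1$, such that the remainders defined by
\[
u_n=\sum_{j=1}^l\Gamma_{h_n^j,t_n^j}\phi^j+\omega_n^l
\]
have the following properties.
\begin{enumerate}
\item $\displaystyle\lim_{l\to\infty}\limsup_{n\to\infty}\|U(\cdot)\omega_n^l\|_{L^q_tL^r_\rho H_\sigma^{\ga+\hga}}=0$.
\item For $j\ne j'$, $\displaystyle\frac{h_n^j}{h_n^{j'}}+\frac{h_n^{j'}}{h_n^j}+\frac{|t_n^j-t_n^{j'}|}{(h_n^j)^\al}\to\infty$.
\item For each $l$, $\|u_n\|^2_{L^2_\rho H^\ga_\sigma}-\sum_{j\le l}\|\phi^j\|^2_{L^2_\rho H^\ga_\sigma}-\|\omega_n^l\|^2_{L^2_\rho H^\ga_\sigma}\to0$.
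\end{enumerate}
Conversely, if \eqref{range} fails, there is a sequence in the unit ball of $L^2_\rho H^\ga_\sigma$ no subsequence of which has such a decomposition.
\end{thm}

For an $\al$-admissible pair, $\ga_*$ has the sign of $\al-\frac{2d}{2d-1}$, and $\ga_*=(d-\frac12)\delta-\frac1q$ when $\al\le2d$. Thus the whole range of $\al$ in the radial theorem is recovered, and the bound on $\hga$ in \eqref{old} is raised by $\delta/2$. The Strichartz estimate itself remains true on the boundary of \eqref{range}.

\begin{thm}\label{str}
Let $d\ge2$, $\al>1$, $2\le q<\infty$, $2<r<\infty$ and $\beta=d\delta-\al/q$. The estimate
\begin{equation}\label{basic}
\big\||\nabla|^{-\beta}D_\sigma^\hga U(\cdot)f\big\|_{L^q_tL^r_\rho L^2_\sigma}\lesssim\|f\|_2
\end{equation}
holds if and only if $\ga_*\ge0$ and $\hga\le\ga_*$. In particular it holds for $(q,r)=(2,\frac{4d-2}{2d-3})$ and $\hga=0$.
\end{thm}

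On that boundary new profiles appear. To describe them we use the unitary map $\B:L^2(\R^d)\to L^2((0,\infty)\times S^{d-1})$,
\[
\B f(\tau,\sigma)=(2\pi)^{-d/2}\al^{-1/2}\tau^{\frac{d-\al}{2\al}}\widehat f(\tau^{1/\al}\sigma),
\]
which satisfies $\B\Gamma_{h,t}f(\tau,\sigma)=e^{it\tau}h^{\al/2}\B f(h^\al\tau,\sigma)$. For $N\ge1$, a function $Y$ on the sphere and $\phi\in L^2(\R)$, let
\[
W_{N,Y}\phi=\B^{-1}\big[1_{\tau>0}\,N^{1/2}\phi(N(\tau-1))Y(\sigma)\big].
\]
The \emph{degrees} of $Y$ are those of its nonzero spherical harmonic components. We write $\jb k=(1+k^2)^{1/2}$.

\begin{defn}
A \emph{frame of the first kind} is a sequence $G_n=\Gamma_{h_n,t_n}$ acting on $L^2_\rho H^\ga_\sigma$; for it we put $N_n=1$. A \emph{frame of the second kind} is a sequence $G_n=\Gamma_{h_n,t_n}W_{N_n,Y_n}$ acting on $L^2(\R)$, where $N_n\to\infty$, $\|Y_n\|_{H^\ga}=1$, and $(N,Y)=(N_n,Y_n)$ satisfies
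\begin{equation}\label{band}
k\le CN^2,\qquad |k^2-k'^2|\le CN^3,\qquad N^{2\ga_*}\le C\jb k^\hga
\end{equation}
for all degrees $k,k'$ of $Y$, with $C$ independent of $n$. Two frames are \emph{orthogonal} if
\[
\Delta_n:=\frac{N_n}{N_n'}+\frac{N_n'}{N_n}+N_n\Big|\log\frac{h_n}{h_n'}\Big|+\frac{|t_n-t_n'|}{N_nh_n^\al}\to\infty,
\]
or if both are of the second kind and $\jb{Y_n,Y_n'}_{H^\ga}=0$ for large $n$.
\end{defn}

\begin{thm}\label{crit}
Let $d\ge2$, $\frac{2d}{2d-1}\le\al<2d$, $\ga\in\R$, let $2<q,r<\infty$ be $\al$-admissible, and let $\hga\le\ga_*$. If $\|u_n\|_{L^2_\rho H^\ga_\sigma}\le1$, then along a subsequence
\[
u_n=\sum_{j=1}^lG_n^j\phi^j+\omega_n^l\qquad(l\ge1),
\]
where the $G_n^j$ are pairwise orthogonal frames, and $(1)$ and $(3)$ of Theorem \ref{main} hold with $\phi^j$ measured in the domain of $G_n^j$. Moreover, for every frame of the second kind and every $\phi\ne0$,
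\[
\liminf_{n\to\infty}\|U(\cdot)G_n\phi\|_{L^q_tL^r_\rho H^{\ga+\hga}_\sigma}>0 .
\]
\end{thm}

If $\hga=\ga_*>0$, the new profiles are concentrated on frequency shells of relative thickness $1/N_n$, and their degrees have size $N_n^2$ and spread $O(N_n)$. If $\al=\frac{2d}{2d-1}$ they occur already for radial data. For $\al<2d$, and so for all fractional orders $\al<2$, we thus have a decomposition whenever the scale-invariant estimate with $2<q,r<\infty$ holds. We do not describe the profiles for $\hga=\ga_*$ and $\al\ge2d$, and we do not discuss nonlinear applications.

The proofs rest on a pointwise bound. For one spherical harmonic and $\rho\sim R$, the density $|u|^2$ is dominated, up to a small error, by a superposition of tubes of width $R^{1/2}$. These tubes follow parabolas in the variables $(t,\rho^2)$. A Kakeya type estimate selects one of them, and a Carleson embedding sums the scales $R$ when $\ga_*=0$.

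Several ingredients are borrowed. The localization in time is that of \cite{cholee}. Dyadic bounds close to Lemma \ref{dyadic} are in \cite{guo}, so the case $\ga_*>0$, $\hga<\ga_*$ of Theorem \ref{str} is close to that work. The product formula in Appendix A is classical and underlies analysis on cones \cite{ct}. We also use the $L^4$ argument of Carleson--Sj\"olin and H\"ormander \cite{hor}, a high--low splitting as in \cite{gmw}, and Maurey's sampling argument \cite{pis}. The extraction of profiles follows the scheme of \cite{bage}. Profiles that concentrate at a nonzero frequency also occur for the Airy equation \cite{shao}.

Section 2 contains the estimate \eqref{basic} and its refinement. The decompositions are constructed in Section 3, and Section 4 gives the examples that show sharpness. Facts about Bessel functions are collected in Appendix A.

\section{Refined Strichartz estimates}

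Since $D_\sigma$ commutes with $\B$ and $\Gamma_{h,t}$, we take $\ga=0$ from now on. Implicit constants may depend on $d,\al,q,r,\hga$, but not on the degree $k$ or the scale $N$. We write $\|\cdot\|_{q,r}$ for the norm of $L^q(dt;L^r(\rho^{d-1}d\rho))$, and $\|\cdot\|_X=\|\cdot\|_{q/2,r/2}$. In this section $\al>1$, $2\le q<\infty$ and $2<r<\infty$.

\subsection{Reduction to one spherical harmonic}
Fix smooth functions $\chi_0,\chi$ with values in $[0,1]$. The first is supported in $[\frac12,2]$ and satisfies $\sum_j\chi_0(2^{-j}\tau)=1$ for $\tau>0$. The second is supported in $(\frac14,4)$ and equals $1$ on $[\frac12,2]$. Put $\lambda=\tau^{1/\al}$, $\nu=k+\frac{d-2}2$, $e_\nu(z)=z^{1/2}J_\nu(z)$, and
\[
T_kb(t,\rho)=\int e^{it\tau}e_\nu(\rho\lambda)\psi(\tau)b(\tau)\,d\tau,\qquad
\psi(\tau)=\al^{-1/2}\tau^{\frac{1-\al}{2\al}}\chi(\tau).
\]
If $Y$ is a harmonic of degree $k$ and $\B f=\chi b\otimes Y$, then by \cite[Chapter IV]{sw}
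\begin{equation}\label{rep}
U(t)f(\rho\sigma)=i^k\rho^{-\frac{d-1}2}T_kb(t,\rho)Y(\sigma).
\end{equation}
In this section $N\in\{16,32,64,\dots\}$ and $R=N^2$. Let $\Omega_{16}=(0,4\cdot16^2)$, let $\Omega_N=[R,4R)$ for $N>16$, and set
\[
T_{k,N}b=1_{\Omega_N}(\rho)\,\rho^{-\frac{d-1}2}T_kb .
\]

Take an orthonormal basis $(Y_\mu)$ of spherical harmonics, of degrees $k_\mu$. For $f\in L^2$ define
\begin{gather*}
b_{j,\mu}(\tau)=2^{j/2}\tau^{-\beta/\al}\chi_0(\tau)\jb{\B f(2^j\tau,\cdot),Y_\mu},\\
F_{j,\mu,N}=\jb{k_\mu}^{2\hga}|T_{k_\mu,N}b_{j,\mu}|^2 .
\end{gather*}
Then $\sum\|b_{j,\mu}\|_2^2\lesssim\|f\|_2^2$. The maps $\mathcal D_jF(t,\rho)=2^{j(\frac2q+\frac{2d}{\al r})}F(2^jt,2^{j/\al}\rho)$ are isometries of $X$, and
\begin{equation}\label{LP}
\big\||\nabla|^{-\beta}D_\sigma^\hga U(\cdot)f\big\|^2_{L^q_tL^r_\rho L^2_\sigma}\lesssim\Big\|\sum_{j,\mu,N}\mathcal D_jF_{j,\mu,N}\Big\|_X .
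\end{equation}
Indeed, $\tau$ is the frequency dual to $t$. So \eqref{LP} follows from \eqref{rep}, scaling, and the Littlewood--Paley inequality in $t$,
\[
\Big\|\sum_ju_j\Big\|_{L^q_tL^r_\rho L^2_\sigma}\lesssim\Big\|\Big(\sum_j\|u_j\|_{L^2_\sigma}^2\Big)^{1/2}\Big\|_{q,r},
\]
valid when $u_j$ has time frequencies in $[2^{j-1},2^{j+1}]$. For $q=r$ this is the Hilbert-valued inequality together with Fubini's theorem. It extends to all $1<q<\infty$ by the vector-valued Calder\'on--Zygmund theorem \cite{bcp}.

\subsection{Dyadic estimates}
Let $\check b(t)=\int e^{it\tau}b(\tau)\,d\tau$.

\begin{lem}\label{inner}
There is $c_1>0$ such that, for any $R_0\ge1$ and $\rho\le\max(R_0,c_1k)$,
\[
\rho^{-\frac{d-1}2}|T_kb(t,\rho)|\le C_{R_0}2^{-k}\big(\jb\cdot^{-2}*|\check b|\big)(t).
\]
In particular $\|T_{k,N}b\|_{q,r}\le C_{R_0}2^{-k/2}\|b\|_2$ if $4R\le\max(R_0,c_1k)$.
\end{lem}

\begin{proof}
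The left side is the modulus of a Fourier multiplier applied to $\check b$. Its symbol is $\psi\lambda^{(d-1)/2}\mathcal J_k(\rho\lambda)$, with $\mathcal J_k$ as in Lemma \ref{bessel}. By that lemma and Cauchy's estimates, the symbol and its first two derivatives in $\tau$ are $O((C\rho)^ke^{C\rho}/k!)$. This is at most $C_{R_0}2^{-k}$ if $c_1$ is small. The second assertion follows from Young's inequality.
\end{proof}

Fix a real $\varphi\in C_c^\infty(-1,1)$ with $\sum_{n\in\Z}\varphi(\cdot-n)^2=1/(2\pi)$. For $P=(\tau_P,t_P)\in N^{-1}\Z\times N\Z$ let
\[
\varphi_P(\tau)=N^{1/2}\varphi(N(\tau-\tau_P))e^{-it_P\tau}.
\]
By Fourier series these form a Parseval frame of $L^2(\R)$. That is, $b=\sum c_P\varphi_P$ and $\|b\|_2=\|c\|_2$ for $c_P=\jb{b,\varphi_P}$, while $\|\sum c_P\varphi_P\|_2\le\|c\|_2$ for arbitrary $c$. We have $T_k\varphi_P=0$ unless $P$ belongs to $\mathcal P_N=\{P:\frac18<\tau_P<5\}$.

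\begin{lem}\label{dyadic}
For $N>16$ we have $\|T_{k,N}b\|_{q,r}\lesssim R^{-\ga_*}\|b\|_2$.
\end{lem}

\begin{proof}
We first localize in time. Suppose $\rho\le4R$ and $|t-t_P|\ge C_0R$ with $C_0$ large. Insert the integral formula of Lemma \ref{bessel}(a) into $T_k\varphi_P$. The phase $(t-t_P)\tau+\rho u\lambda$ has $\tau$-derivative of size $|t-t_P|$. Each integration by parts gains $N/|t-t_P|\le|t-t_P|^{-1/2}$, so
\[
|T_k\varphi_P(t,\rho)|\lesssim R^{-3}\jb{t-t_P}^{-2}.
\]
Partition $\R$ into intervals $I$ of equal length $\sim R$. Let $c_P=\jb{b,\varphi_P}$, and let $b_I$ be the sum of $c_P\varphi_P$ over $P\in\mathcal P_N$ with $\operatorname{dist}(t_P,I)\le C_0R$. There are $O(N)$ values of $\tau_P$. Hence Young's inequality and $\ell^2\subset\ell^q$ give
\begin{equation}\label{local}
\|T_{k,N}b\|_{q,r}\lesssim\Big(\sum_I\|1_IT_{k,N}b_I\|_{q,r}^2\Big)^{1/2}+R^{-\ga_*-1}\|b\|_2 .
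\end{equation}
Since $\sum_I\|b_I\|_2^2\lesssim\|b\|_2^2$, it suffices to prove the lemma on one interval of length $c_0R$, with $c_0$ from Lemma \ref{disp}.

For $t,t'$ in such an interval, $T_k(t)T_k(t')^*$ is bounded on $L^2(d\rho)$ by \eqref{rep} and conservation of mass. By Lemma \ref{disp} it maps $L^1(\Omega_N)$ to $L^\infty(\Omega_N)$ with norm $O(\jb{t-t'}^{-1/2})$. So it maps $L^{r'}(\Omega_N)$ to $L^r(\Omega_N)$ with norm $O(\jb{t-t'}^{-\delta})$. We apply Young's inequality, or the Hardy--Littlewood--Sobolev inequality if $2/q=\delta$. This bounds $T_k:L^2\to L^q(I;L^r(\Omega_N,d\rho))$ by $CR^{(1/q-\delta/2)_+}$. The weights contribute the factor $R^{-(d-1)\delta}$.
\end{proof}

\subsection{Concentration on tubes}
Here $q>2$. Fix a \emph{thickness} $A\ge1$. For $P\in\mathcal P_N$ and an integer $m\ge0$ put
\[
Q(t)=\al^2\tau_P^{2-2/\al}(t-t_P)^2+mN^3\tau_P^{-2/\al}.
\]
The tube with index $\T=(0,N,P,m)$ is the set
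\[
\{(t,\rho):\ \rho\in\Omega_N,\ |t-t_P|\le AR,\ |\rho^2-Q(t)|\le AN^3\},
\]
and we let $\Psi_\T=R^{-2/q}(R^d/N)^{-2/r}1_\T$. For $j\in\Z$ define $\Psi_{(j,N,P,m)}=\mathcal D_j\Psi_{(0,N,P,m)}$, and let the tube $(j,N,P,m)$ be the set where this function is nonzero. Associate with this tube $L=2^{-j/\al}R$ and $V=L^d/N$. Its time slices have $\rho^{d-1}d\rho$-measure $O(AV)$, and $\|\Psi_\T\|_X\lesssim A^2$.

\begin{lem}\label{kakeya}
There are $\theta,C>0$ such that, for all $w_\T\ge0$,
\[
\Big\|\sum_\T w_\T\Psi_\T\Big\|_X\lesssim A^C\big(\sup_\T w_\T\big)^\theta\Big(\sum_\T w_\T\Big)^{1-\theta}.
\]
\end{lem}

\begin{proof}
Let $0<\eta\le1$ and write $a\preceq a'$ for $a\le(CA/\eta)^Ca'$. We claim that for each $\T$ the number of $\T'$ with $\|\min(\Psi_\T,\Psi_{\T'})\|_X\ge\eta$ is $\preceq1$.

By scaling assume $j=0$. Let $\T'$ be such a tube, and let $Z$ be the projection of $\T\cap\T'$ to the time axis. Then
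\[
\eta\le\|\Psi_\T1_{\T'}\|_X\lesssim(|Z|/R)^{2/q}(A\min(V,V')/V)^{2/r}.
\]
Hence $R\preceq|Z|$ and $V\preceq V'$, and by symmetry $V'\preceq V$. If $N'>16$, then $L'\le4L$ because the tubes meet. If $N'=16$, then $L'^d=16V'\preceq V\le L^d$. So $L'\preceq L$, and by symmetry $L\preceq L'$. It follows that $N\preceq N'\preceq N$ and $2^{|j'|}\preceq1$, which leaves $\preceq1$ choices of $(j',N')$.

Put $\tau'=2^{j'}\tau_{P'}$ and $t'=2^{-j'}t_{P'}$. The tube $\T'$ follows the parabola
\[
Q'(t)=\al^2\tau'^{\,2-2/\al}(t-t')^2+m'N'^3\tau'^{\,-2/\al},
\]
and $|Q-Q'|\preceq N^3$ on $Z$. Interpolate at three points of $Z$ whose mutual distances are at least $|Z|/4$. This shows that the coefficients of $Q-Q'$, as a polynomial in $(t-t_P)/R$, are $\preceq N^3$. Since $\al\ne1$, the three coefficients give in turn
\[
|\tau'-\tau_P|\preceq N^{-1},\qquad|t'-t_P|\preceq N,\qquad|m'N'^3\tau'^{\,-2/\al}-mN^3\tau_P^{-2/\al}|\preceq N^3 .
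\]
These leave $\preceq1$ choices for each of $\tau_{P'}$, $t_{P'}$ and $m'$. The claim follows.

Now normalize $\sum w_\T=1$ and let $w=\sup w_\T$. Choose $\T_1,\dots,\T_M$ independently with law $(w_\T)$. Pointwise,
\[
\sum_i\Psi_{\T_i}\le\max_i\Psi_{\T_i}+\sum_{i<i'}\min(\Psi_{\T_i},\Psi_{\T_{i'}}).
\]
With $p_0=\min(q,r)/2>1$, Minkowski's inequality gives
\begin{equation}\label{mink}
\Big\|\Big(\sum_i|F_i|^{p_0}\Big)^{1/p_0}\Big\|_X\le\Big(\sum_i\|F_i\|_X^{p_0}\Big)^{1/p_0},
\end{equation}
so the maximum has norm $O(A^2M^{1/p_0})$. Taking expectations and using the claim,
\[
\Big\|\sum w_\T\Psi_\T\Big\|_X\le\mathbb E\Big\|\frac1M\sum_i\Psi_{\T_i}\Big\|_X\lesssim A^2M^{\frac1{p_0}-1}+M\big(\eta+A^2(CA/\eta)^Cw\big).
\]
Choose $\eta=w^{1/(C+1)}$ and $M=\lceil\eta^{-1/2}\rceil$.
\end{proof}

\begin{prop}\label{tube}
Let $2<q,r<\infty$ and $1/q>\delta/2$. There are $\theta,C_1>0$ with the following property. Let $0<\eta\le\frac14$, let $N$ be sufficiently large depending on $\eta$, and let $1\le A\le N$ and $m=\lfloor\nu^2/N^3\rfloor$. If $b=\sum_{P\in\mathcal P_N}c_P\varphi_P$ with $\|c\|_2=1$, then
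\[
R^{2\ga_*}|T_{k,N}b|^2\le C_\eta A\sum_P|c_P|^2\Psi_{(0,N,P,m)}+E,\qquad\|E\|_X\lesssim(\eta_1+C_\eta A^{-1/2})^\theta .
\]
Here the tubes have thickness $C_1A$, and $\eta_1=\eta^{1/2}$ if $R<8\nu$, while $\eta_1=0$ if $R\ge8\nu$.
\end{prop}

\begin{proof}
In this proof $L^p$ norms are taken with respect to $dt\,d\rho$. We use the notation of Lemma \ref{bessel}. Put $z=\rho\lambda$ and $\Phi(\rho,\tau)=\Theta_\nu(z)$. Let $\widetilde\chi\in C_c^\infty(\frac12,8)$ equal $1$ on $[1,4]$, and set
\[
S^\pm b=\int e^{i(t\tau\pm\Phi)}a(\rho,\tau)b(\tau)\,d\tau,\qquad a=\tfrac12a_{\nu,\eta}(z)\psi(\tau)\widetilde\chi(\rho/R).
\]
In the region $\rho\sim R$, $\tau\sim1$, $\nu\le(1-\eta/2)z$, which contains the support of $a$,
\begin{equation}\label{symbol}
|\partial_\rho^i\partial_\tau^{i'}a|\le C_\eta R^{-i},\qquad|\partial_\rho^i\partial_\tau^{i'}\Phi|\le C_\eta R^{1-i}.
\end{equation}
Plancherel's theorem in $t$ and Lemma \ref{bessel}(b) give
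\begin{equation}\label{wkb}
\|T_kb-S^+b-S^-b\|^2_{L^2(\R\times\Omega_N)}\lesssim\eta_1R+C_\eta .
\end{equation}
The term $\eta_1R$ comes from the set $|1-\nu/z|<2\eta$, which is empty if $R\ge8\nu$.

We treat $v=S^+b$; the argument for $S^-b$ is the same. Let $\kappa$ be a Schwartz function with $\widehat\kappa=1$ on $[-1,1]$ and $\operatorname{supp}\widehat\kappa\subset[-2,2]$. Put $\kappa_A(t)=(A/N)\kappa(At/N)$.

\emph{High frequencies.} At $\omega>0$, the Fourier transform of $|v|^2$ in $t$ is a constant times $\mathcal O_\omega[b(\cdot+\omega)\overline b]$, where
\[
\mathcal O_\omega g(\rho)=\int e^{i(\Phi(\rho,\tau+\omega)-\Phi(\rho,\tau))}a(\rho,\tau+\omega)a(\rho,\tau)g(\tau)\,d\tau .
\]
The function $\varpi=\partial_\rho\Phi=(\tau^{2/\al}-\nu^2/\rho^2)^{1/2}$ satisfies
\[
\varpi\,\partial_\tau^2\varpi=\frac1\al\Big(\frac2\al-1\Big)\tau^{\frac2\al-2}-\frac{\tau^{\frac4\al-2}}{\al^2\varpi^2}\le\frac{1-\al}{\al^2}\,\tau^{\frac2\al-2}.
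\]
Thus $\partial_\tau^2\varpi\le-c<0$. The phase in the kernel of $\mathcal O_\omega^*\mathcal O_\omega$ has $\rho$-derivative
\[
\pm\int_{\tau'}^\tau\int_0^\omega\partial_\tau^2\varpi(\rho,\tau_1+\omega_1)\,d\omega_1d\tau_1 .
\]
This has modulus $\gtrsim\omega|\tau-\tau'|$, and by \eqref{symbol} its $i$th derivative in $\rho$ is at most $C_\eta R^{-i}\omega|\tau-\tau'|$. Two integrations by parts bound the kernel by $C_\eta R\jb{R\omega(\tau-\tau')}^{-2}$. By Schur's test, $\|\mathcal O_\omega\|^2\le C_\eta/\omega$. Negative $\omega$ follow by conjugation. Integrating over $|\omega|\ge A/N$, we obtain
\begin{equation}\label{high}
\big\||v|^2-\kappa_A*|v|^2\big\|_{L^2}\le C_\eta A^{-1/2}R^{1/4}.
\end{equation}

\emph{Low frequencies.} Fix $\rho$ and discard those $P$ for which $S^+\varphi_P(\cdot,\rho)\equiv0$. Since $N$ is large, \eqref{symbol} holds on the support of each remaining $\varphi_P$. Substitute $\tau=\tau_P+y/N$. The nonlinear part of the phase then has bounded derivatives in $y$, because $R=N^2$. Integration by parts gives
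\begin{equation}\label{packet}
|S^+\varphi_P(t,\rho)|\le C_\eta N^{-1/2}H_P,\qquad H_P=\Big\langle\frac{t-t_P+\partial_\tau\Phi(\rho,\tau_P)}N\Big\rangle^{-4}.
\end{equation}
Write $v=\sum_nv_n$, where $v_n$ collects the terms with $\tau_P=n/N$. By Cauchy--Schwarz, $\sum_n|v_n|^2\le C_\eta N^{-1}\sum|c_P|^2H_P$. We have $\kappa_A*(v_n\overline{v_{n'}})=0$ unless $|n-n'|\le2A+2$, and $|\kappa_A|*H_P\lesssim H_P$. Therefore
\[
\big|\kappa_A*|v|^2\big|\le C_\eta AN^{-1}\sum_P|c_P|^2H_P .
\]
Restrict each term on the right to $|t-t_P+\partial_\tau\Phi(\rho,\tau_P)|>AN$. The resulting sum has $L^1$ norm at most $C_\eta A^{-2}R$. On the complementary set, $|t-t_P|\lesssim R$ and $|(t-t_P)^2-(\partial_\tau\Phi)^2|\lesssim AN^3$. Since
\[
(\partial_\tau\Phi)^2=(\rho^2\tau^{2/\al}-\nu^2)/(\al\tau)^2,
\]
the points of this set with $\rho\in\Omega_N$ lie in the tube $(0,N,P,m)$ of thickness $C_1A$.

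\emph{Conclusion.} On $\R\times\Omega_N$ we have shown that $|T_kb|^2\le G+E_1+E_2$, where $G=C_\eta AN^{-1}\sum|c_P|^21_{(0,N,P,m)}$, $E_i\ge0$, and
\[
\|E_1\|_{L^1}\lesssim(\eta_1+C_\eta A^{-2})R,\qquad\|E_2\|_{L^2}\le C_\eta A^{-1/2}R^{1/4}.
\]
As $G\ge0$, we may replace $E_i$ by $\min(E_i,|T_kb|^2)$. By Lemma \ref{dyadic}, the norm of $E_i$ in $L^{q_1/2}_tL^{r_1/2}(\Omega_N,d\rho)$ is then $O(R^{2/q_1+1/r_1-1/2})$ for all $(q_1,r_1)$ near $(q,r)$. This power of $R$ is $R$ at $(2,2)$ and $R^{1/4}$ at $(4,4)$. So H\"older's inequality gives, for a small $\theta>0$,
\[
\|E_i\|_{L^{q/2}_tL^{r/2}(\Omega_N,d\rho)}\lesssim(\eta_1+C_\eta A^{-1/2})^\theta R^{2/q-\delta}.
\]
It remains to multiply by $R^{2\ga_*}\rho^{1-d}$ and to note that $R^{2\ga_*+1-d}N^{-1}1_\T=\Psi_\T$.
\end{proof}

\subsection{Summation over the scales}
We allow $q=2$ again. By \eqref{LP} and the triangle inequality, the next proposition proves the sufficiency in Theorem \ref{str}.

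\begin{prop}\label{sum}
If $\ga_*\ge0$ and $\hga\le\ga_*$, then
\[
\sum_N\jb k^{2\hga}\|T_{k,N}b\|_{q,r}^2\lesssim\|b\|_2^2 .
\]
\end{prop}

\begin{proof}
Lemma \ref{inner} handles the $O(\log(2+k))$ scales with $N=16$ or $4R\le c_1k$. The others satisfy $R\gtrsim\jb k$. If $\ga_*>0$, Lemma \ref{dyadic} gives a geometric series with sum $O(\jb k^{2\hga-2\ga_*})$.

Let $\ga_*=0$, so that $1/q>\delta/2$. Lemma \ref{dyadic} disposes of any bounded number of scales. Hence we need only sum over large $N$ with $R\ge8\nu$.

Let $|I|=R$, and let $c$ be a sequence on $\mathcal P_N$ supported where $\operatorname{dist}(t_P,I)\le C_0R$, with $\|c\|_2=1$. Choose $q_1\ge q$ with $q_1>2$ and $1/q_1>\delta/2$. We apply H\"older's inequality on $I$, and then Proposition \ref{tube} (with $\eta=\frac14$) and Lemma \ref{kakeya} for $(q_1,r)$. Since $\ga_*(q_1,r)=1/q-1/q_1$, the powers of $R$ cancel, and
\[
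\Big\|1_IT_{k,N}\sum c_P\varphi_P\Big\|_{q,r}^2\lesssim A^C\|c\|_\infty^{2\theta}+A^{-\theta/2},\qquad1\le A\le N .
\]
There are $O(N^2)$ indices, so $\|c\|_\infty\gtrsim1/N$, and we may take for $A$ a small power of $\|c\|_\infty^{-1}$. By homogeneity we get, for some $\theta_1\in(0,1)$ and all $c$ with this support,
\[
\Big\|1_IT_{k,N}\sum c_P\varphi_P\Big\|_{q,r}\lesssim\|c\|_\infty^{\theta_1}\|c\|_2^{1-\theta_1}.
\]
Fix $2<p<2/(1-\theta_1)$. If $\|c\|_p=1$, the terms with $|c_P|\sim2^{-i}$ contribute $O(2^{-i}2^{ip(1-\theta_1)/2})$, which is summable over $i\ge0$. So the right side may be replaced by $\|c\|_p$. With $c_P=\jb{b,\varphi_P}$, \eqref{local} now yields
\begin{equation}\label{lp}
\|T_{k,N}b\|_{q,r}^2\lesssim\sum_{I\text{ dyadic},\ |I|=N^2}\Big(\sum_{t_P\in I}|c_P|^p\Big)^{2/p}+R^{-2}\|b\|_2^2 .
\end{equation}

Let $g=\check b/(2\pi)$ and $g^*=(\mathcal M|g|^{p'})^{2/p'}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $p'<2$, we have $\int g^*\lesssim\|b\|_2^2$. Observe that
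\[
c_P=N^{1/2}\int g(t_P+Ny)\widehat\varphi(y)e^{-iN\tau_Py}\,dy,\qquad N\tau_P\in\Z .
\]
Apply the Hausdorff--Young inequality on each period and use the decay of $\widehat\varphi$. For every dyadic interval $J$ of length $N$ this gives
\[
\Big(\sum_{t_P\in J}|c_P|^p\Big)^{2/p}\lesssim|J|\inf_Jg^* .
\]
Let $s=(p/2)'\in(1,\infty)$. By duality, the term of \eqref{lp} indexed by $I$ is bounded by a constant times $\sum_{J\subset I,\,|J|=N}w_J|J|\inf_Jg^*$, where $w_J\ge0$ and $\sum_{J\subset I,\,|J|=N}w_J^s\le1$. Each $J$ determines $N$ and $I$, so $w_J$ is unambiguous. For a dyadic interval $K$, H\"older's inequality gives
\[
\sum_{J\subset K}w_J|J|\le|K|\sum_{N\le|K|}\Big(\frac N{\min(|K|,N^2)}\Big)^{1/s}\lesssim|K| .
\]
This is a Carleson condition. Applying it to the maximal dyadic intervals contained in $\{g^*>y\}$, we conclude that
\[
\sum_Jw_J|J|\inf_Jg^*\le\int_0^\infty\sum_{J\subset\{g^*>y\}}w_J|J|\,dy\lesssim\int g^*\lesssim\|b\|_2^2 .\qedhere
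\]
\end{proof}

The refinement of \eqref{basic} that we need is an inverse theorem. Note that under \eqref{range} the first and third conditions in \eqref{band} bound $N$ in terms of $C$.

\begin{prop}\label{inverse}
Let the exponents be as in the positive part of Theorem \ref{main} or as in Theorem \ref{crit}. For $\ep_0>0$ there is $C=C(\ep_0)$, nonincreasing in $\ep_0$, with the following property. If $\|f\|_2\le2$ and $\|U(\cdot)f\|_{L^q_tL^r_\rho H^\hga_\sigma}\ge\ep_0$, then there are $j$, $N$, $P\in\mathcal P_N$ and a unit vector $Y\in L^2(S^{d-1})$ such that \eqref{band} holds and
\[
\big|\big\langle\B f,\ 2^{-j/2}(\chi_0\varphi_P)(2^{-j}\cdot)\otimes Y\big\rangle\big|\ge1/C .
\]
\end{prop}

\begin{proof}
Here $\beta=0$. Let $0<\ep<1$. Fix $(j,\mu)$ and write $b=b_{j,\mu}$, $k=k_\mu$, $F_N=F_{j,\mu,N}$. Call $N$ \emph{significant} if $\|F_N\|_X>\ep\|b\|_2^2$. By Proposition \ref{sum} there are $O(1/\ep)$ significant scales. The $F_N$ have disjoint supports, so by \eqref{mink} and Proposition \ref{sum} the sum of the remaining $F_N$ has norm $O(\ep^{1-1/p_0}\|b\|_2^2)$.

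Let $N$ be significant. Lemmas \ref{inner} and \ref{dyadic} give
\begin{equation}\label{sig}
k\le C_\ep R,\qquad R^{\ga_*}\le C_\ep\jb k^\hga .
\end{equation}
The first of these implies $\jb k^\hga\le C_\ep R^{\ga_*}$. We claim that, for $m=\lfloor\nu^2/N^3\rfloor$ and tubes of a thickness $A_\ep$ depending only on $\ep$,
\begin{equation}\label{dom}
F_N\le C_\ep\sum_{P\in\mathcal P_N}|\jb{b,\varphi_P}|^2\Psi_{(0,N,P,m)}+E,\qquad\|E\|_X\le\ep^2\|b\|_2^2 .
\end{equation}
If $\al<2d$, then $1/q>\delta/2$. Choosing first $\eta$ and then $A$ in Proposition \ref{tube} proves \eqref{dom} for $N\ge N_\ep$. If $\al\ge2d$, then \eqref{range} holds, and by \eqref{sig} all significant scales lie below some $N_\ep$.

For $N<N_\ep$ the degree $k$ is bounded as well. Lemma \ref{inner}, applied to each $\varphi_P$, and Cauchy--Schwarz give
\[
F_N\le C_\ep1_{\Omega_N}\sum_P|\jb{b,\varphi_P}|^2\jb{t-t_P}^{-2}.
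\]
The parts with $|t-t_P|>B$ have total norm at most $C_\ep B^{-1}\|b\|_2^2$. The box $\{|t-t_P|\le B\}\times\Omega_N$ lies in the tube once the thickness is large. This proves \eqref{dom}.

For $\T=(j,N,P,m)$, let $S_\T$ be the set of $\mu$ such that $N$ is significant for $(j,\mu)$ and $\lfloor(k_\mu+\frac{d-2}2)^2/N^3\rfloor=m$. Put
\[
w_\T=\sum_{\mu\in S_\T}|\jb{b_{j,\mu},\varphi_P}|^2 .
\]
Then $\sum w_\T\lesssim1/\ep$. By \eqref{LP}, \eqref{dom} and Lemma \ref{kakeya},
\[
\ep_0^2\lesssim\ep^{1-1/p_0}+\ep+C_\ep(\sup w_\T)^\theta .
\]
Taking $\ep$ small, we find $\T$ with $w_\T\ge c(\ep_0)$. Let $Y=w_\T^{-1/2}\sum_{\mu\in S_\T}\jb{b_{j,\mu},\varphi_P}Y_\mu$. The inner product in the statement equals $w_\T^{1/2}$, and \eqref{band} follows from \eqref{sig} and the definition of $S_\T$.
\end{proof}

\section{Linear profile decomposition}

\subsection{Orthogonality of frames}
Every frame satisfies $\|G_n\|\le1$ and $G_n^*G_n\to I$ strongly. The next lemma does not use \eqref{band} and holds for all $\al>0$.

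\begin{lem}\label{ortho}
Let $G_n$ and $G_n'$ be frames.
\begin{enumerate}
\item[(a)] If they are orthogonal, then $G_n^*G_n'\to0$ in the weak operator topology.
\item[(b)] Boundedness of $\Delta_n$ is an equivalence relation, and equivalent frames are of the same kind. Suppose that $G_n$ and $G_n'$ are equivalent, with $Y_n=Y_n'$ if they are of the second kind. If $\omega_n$ is bounded in $L^2$ and $G_n'^*\omega_n\rightharpoonup0$, then $G_n^*\omega_n\rightharpoonup0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda_n$ be the unitary operator on $L^2(\R)$ given by
\[
\Lambda_ng(\tau)=e^{it_n\tau}(N_nh_n^\al)^{1/2}g(N_n(h_n^\al\tau-1)).
\]
Then $\B G_n\phi=1_{\tau>0}\Lambda_ng_n$, where $g_n(y,\sigma)=\B\phi(1+y,\sigma)$ for the first kind and $g_n=\phi\otimes Y_n$ for the second. Omitting the factor $1_{\tau>0}$ causes an error $o(1)$ in $L^2$. Up to a constant of modulus one,
\[
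\Lambda_n^*\Lambda_n'g(y)=e^{i\xi_ny}a_n^{1/2}g(a_ny+y_n),
\]
where
\[
a_n=\frac{N_n'h_n'^\al}{N_nh_n^\al},\qquad y_n=a_nN_n-N_n',\qquad\xi_n=\frac{t_n'-t_n}{N_nh_n^\al}.
\]
Since $N_n,N_n'\ge1$, along any subsequence $\Delta_n$ is bounded if and only if $|\log a_n|+|y_n|+|\xi_n|$ is bounded.

If the latter quantity tends to infinity, then $\Lambda_n^*\Lambda_n'\to0$ weakly, as one sees by testing on $C_c^\infty$. Approximating $\B\phi$ by finite sums of tensor products gives (a) in this case. The case $\jb{Y_n,Y_n'}=0$ is immediate.

If the quantity is bounded, then $\Lambda_n^*\Lambda_n'$ and its inverse are precompact in the strong topology. For equivalent frames as in (b), it follows that $G_n\phi=G_n'\phi_n$ with $(\phi_n)$ precompact. This gives the last assertion of (b). The first two follow from the formula for $\Delta_n$.
\end{proof}

\subsection{Proof of the decompositions in Theorems \ref{main} and \ref{crit}}
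We pass to subsequences without comment. Let $\omega_n^0=u_n$. Suppose that we have found pairwise orthogonal frames $G_n^1,\dots,G_n^l$ and profiles such that (3) holds and
\begin{equation}\label{weak}
(G_n^j)^*\omega_n^l\rightharpoonup0\qquad(j\le l).
\end{equation}
Put $\ep_l=\limsup_n\|U(\cdot)\omega_n^l\|_{L^q_tL^r_\rho H^\hga_\sigma}$. If $\ep_l=0$, let all further profiles be zero, with frames of the first kind whose scales grow fast enough to make them orthogonal to all previous ones.

Otherwise apply Proposition \ref{inverse} to $\omega_n^l$ with $\ep_0=\ep_l/2$. We obtain $j_n,N_n,P_n,Y_n$, and we set $t_n=-2^{-j_n}t_{P_n}$. There are two cases.

If $N_n$ is bounded, then the $Y_n$ lie in a fixed finite-dimensional space. We take the frame of the first kind with $h_n^\al=2^{-j_n}$. The test function in Proposition \ref{inverse} is $\B G_n\phi_n$, with $(\phi_n)$ precompact in the unit ball of $L^2(\R^d)$. Under \eqref{range} only this case occurs.

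If $N_n\to\infty$, we take the frame of the second kind with $h_n^{-\al}=2^{j_n}\tau_{P_n}$. The test function is $\B G_n\phi_n$ with
\[
\phi_n(y)=\tau_{P_n}^{1/2}\chi_0\big(\tau_{P_n}(1+y/N_n)\big)\varphi(\tau_{P_n}y),
\]
and this sequence is precompact in the unit ball of $L^2(\R)$.

In both cases $G_n^*\omega_n^l\rightharpoonup\phi$ with $\|\phi\|\ge1/C(\ep_l/2)$. We may assume that for each $j\le l$ the quantity $\Delta_n$ for the pair $G_n,G_n^j$ either is bounded or tends to infinity. Let $S$ be the set of $j$ for which it is bounded. If $G_n$ is of the first kind, then $S$ is empty by \eqref{weak} and Lemma \ref{ortho}(b).

Suppose that $G_n$ is of the second kind. The frames $G_n^j$, $j\in S$, are mutually equivalent and orthogonal, so the $Y_n^j$, $j\in S$, are orthonormal for large $n$. Put
\[
Y_n'=Y_n-\sum_{j\in S}\jb{Y_n,Y_n^j}Y_n^j .
\]
By \eqref{weak} and Lemma \ref{ortho}(b), replacing $Y_n$ by $Y_n'$ in $G_n$ does not change the weak limit $\phi$. Hence $\|Y_n'\|$ converges to a number in $(0,1]$, and normalizing $Y_n'$ does not decrease $\|\phi\|$. Only those $Y_n^j$ that share a degree with $Y_n$ enter the sum, and $N_n^j\sim N_n$. So $Y_n'$ satisfies \eqref{band} with a larger constant.

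In either case we have obtained a frame $G_n^{l+1}$, orthogonal to the previous ones, such that
\[
(G_n^{l+1})^*\omega_n^l\rightharpoonup\phi^{l+1},\qquad\|\phi^{l+1}\|\ge1/C(\ep_l/2).
\]
Let $\omega_n^{l+1}=\omega_n^l-G_n^{l+1}\phi^{l+1}$. By Lemma \ref{ortho}(a), \eqref{weak} holds at level $l+1$. Expanding the square gives
\[
\|\omega_n^l\|_2^2=\|\phi^{l+1}\|^2+\|\omega_n^{l+1}\|_2^2+o(1),
\]
which is (3) at level $l+1$.

It follows that $\sum_j\|\phi^j\|^2\le1$, and therefore $\ep_l\to0$. A diagonal subsequence satisfies (1) and (3). For frames of the first kind, orthogonality is property (2). \qed

\section{Sharpness}

In this section $\al>0$ and $2\le q,r<\infty$.

\begin{lem}\label{lower}
Let $0\ne\phi\in L^2(\R)$. Suppose that $\|Y\|_2=1$ and that $(N,Y)$ satisfies the first two conditions in \eqref{band}. Then, for large $N$,
\[
\|U(\cdot)W_{N,Y}\phi\|_{L^q_tL^r_\rho H_\sigma^\hga}\ge c\,N^{\frac2q-(2d-1)\delta}\min_k\jb k^\hga ,
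\]
where $k$ runs over the degrees of $Y$, and $c>0$ is independent of $N$ and $Y$.
\end{lem}

\begin{proof}
Multiplication of $\B f$ by $\chi(\tau)$ is a convolution in $t$ with an integrable kernel. So it suffices to work with $T_kb$, where $b=N^{1/2}\phi(N(\tau-1))$. Let $R=N^2$. Fix $B$ so large that $\rho\lambda>2\nu$ for all degrees of $Y$, $\rho\ge BR$ and $\tau\in\operatorname{supp}\chi$. Let $\nu_0$ correspond to one of these degrees, and put
\[
Z=\big\{(t,\rho):\ BR\le\rho\le2BR,\ |t-\al^{-1}(\rho^2-\nu_0^2)^{1/2}|\le AN\big\}.
\]
We claim that $\iint_Z|T_kb|^2\,dt\,d\rho\gtrsim R\|\phi\|_2^2$ for all degrees $k$ of $Y$, if $A=A(\phi)$ and then $N$ are large. The implicit constant here does not depend on $\phi$.

By Plancherel's theorem and Lemma \ref{bessel}(b), the map $\phi\mapsto T_kb$ into $L^2(\R\times[BR,2BR])$ has norm $O(R^{1/2})$. So we may assume that $\phi\in C_c^\infty$. Define $S^\pm$ as in Proposition \ref{tube}, with $\eta=\frac14$ and the cutoff $\widetilde\chi(\rho/BR)$. The proofs of \eqref{wkb} and \eqref{packet} apply for any $\al>0$. They show that $T_kb=S^+b+S^-b$ up to $O(1)$ in $L^2$, and that
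\[
|S^\pm b|\le C_\phi N^{-1/2}\Big\langle\frac{t\pm\al^{-1}(\rho^2-\nu^2)^{1/2}}N\Big\rangle^{-4}.
\]
Moreover $\|S^-b(\cdot,\rho)\|_{L^2_t}\sim\|\phi\|_2$, and $|(\rho^2-\nu^2)^{1/2}-(\rho^2-\nu_0^2)^{1/2}|\lesssim N$ by \eqref{band}. Hence, for large $A$, the set $Z$ carries at least half of the mass of $S^-b$ over $[BR,2BR]$, and a negligible part of that of $S^+b$. The claim follows.

The set $Z$ has time length $O(R)$ and time slices of length $O(AN)$. We sum the claim over the harmonic components of $Y$ and apply H\"older's inequality on $Z$. This gives the lower bound $cR^{1/q-\delta/2}$ for the norm of the square function in $L^q_tL^r(d\rho)$ over $Z$. The weights in \eqref{rep} contribute $R^{-(d-1)\delta}$.
\end{proof}

\begin{lem}\label{lower2}
Let $Y$ be a unit harmonic of large degree $k$. There is $f$ with $\|f\|_2\le1$, $\B f=b\otimes Y$ and $\operatorname{supp}b\subset[\frac12,2]$, such that
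\[
\|U(\cdot)f\|_{L^q_tL^r_\rho H^\hga_\sigma}\gtrsim k^{\hga-(d-1)\delta}.
\]
\end{lem}

\begin{proof}
Let $\rho_0=Bk$ with $B$ a large constant, and let $b=\frac12\chi_0(\tau)\cos\Theta_\nu(\rho_0\lambda)$. In the relevant range $\frac12\le\Theta_\nu'\le1$. So Lemma \ref{bessel}(b) gives $T_kb(0,\rho_0)\gtrsim1$ and, for $|\rho-\rho_0|\le1$,
\[
|T_kb(t,\rho)-T_kb(0,\rho_0)|\lesssim|t|+|\rho-\rho_0|+k^{-1/2}.
\]
Thus $|T_kb|\gtrsim1$ on a square of fixed size centered at $(0,\rho_0)$. Now use \eqref{rep}.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{main}, \ref{str} and \ref{crit}]
The last assertion of Theorem \ref{crit} follows from Lemma \ref{lower} and the third condition in \eqref{band}.

Fix a unit vector $\phi\in C_c^\infty(\R)$. For the necessity in Theorem \ref{str} we use data with frequencies of size one, for which $|\nabla|^{-\beta}$ plays no role. Lemma \ref{lower} with $k=0$ shows that $\ga_*\ge0$. Lemma \ref{lower} with $k=N^2$, together with Lemma \ref{lower2}, shows that $\hga\le\ga_*$.

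Finally suppose that \eqref{range} fails. We choose $u_n$ as follows.
\begin{itemize}
\item If $\al\le\frac{2d}{2d-1}$, let $u_n=W_{n,Y}\phi$ with $Y$ constant.
\item If $\frac{2d}{2d-1}<\al<2d$ and $\hga\ge\ga_*$, let $u_n=W_{n,Y_n}\phi$ with $Y_n$ a harmonic of degree $n^2$.
\item If $\al\ge2d$ and $\hga\ge\ga_*$, take $u_n$ from Lemma \ref{lower2} with $k=n$.
\end{itemize}
In each case $\liminf\|U(\cdot)u_n\|_{L^q_tL^r_\rho H^\hga_\sigma}>0$. Also $\Gamma_{h_n,t_n}^*u_n\rightharpoonup0$ for every choice of $(h_n,t_n)$. In the first case this follows from Lemma \ref{ortho}(a), and in the other two it holds because the degrees tend to infinity.

Suppose that a subsequence has a decomposition. Property (3) with $l=1$ reads
\[
\operatorname{Re}\jb{u_n,\Gamma_{h_n^1,t_n^1}\phi^1}-\|\phi^1\|_2^2\to0,
\]
so $\phi^1=0$. By induction all the profiles vanish. Then $\omega_n^l=u_n$, which contradicts (1).
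\end{proof}

\appendix
\section{Estimates for Bessel functions}

Fix a smooth $\zeta:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $z>\nu$ and $0<\eta\le\frac14$ let
\begin{align*}
\Theta_\nu(z)&=(z^2-\nu^2)^{1/2}-\nu\arccos(\nu/z)-\pi/4,\\
a_{\nu,\eta}(z)&=\sqrt{2/\pi}\;\zeta\Big(\frac{1-\nu/z}\eta\Big)\Big(1-\frac{\nu^2}{z^2}\Big)^{-1/4}.
\end{align*}
Put $a_{\nu,\eta}(z)=0$ for $z\le\nu$. Note that $\Theta_\nu'(z)=(1-\nu^2/z^2)^{1/2}$.

\begin{lem}\label{bessel}
Let $\nu=k+\frac{d-2}2$ and $\mathcal J_k(z)=z^{-(d-2)/2}J_\nu(z)$.
\begin{enumerate}
\item[(a)] There are measures $\mathfrak m_k$ of uniformly bounded total variation such that $\mathcal J_k(z)=\int_{-1}^1e^{izu}\,d\mathfrak m_k(u)$. Moreover $|\mathcal J_k(z)|\lesssim|z|^ke^{|z|}/k!$ for $z\in\mathbb C$.
\item[(b)] For $z>10$ we have $|e_\nu(z)|\lesssim|1-\nu/z|^{-1/4}$. If in addition $|1-\nu/z|\ge2\eta$, then
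\[
|e_\nu(z)-a_{\nu,\eta}(z)\cos\Theta_\nu(z)|\le C_\eta z^{-1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a harmonic $Y$ of degree $k$ we have
\[
\int_{S^{d-1}}e^{iz\sigma\cdot\sigma'}Y(\sigma')\,d\sigma'=(2\pi)^{d/2}i^k\mathcal J_k(z)Y(\sigma).
\]
Choosing $\sigma$ where $|Y|$ is maximal gives the first part of (a). The second part follows from the power series of $J_\nu$.

The first bound in (b) is classical for $\nu\le10$. For $\nu,z>10$ it follows from the estimate $|J_\nu(z)|\lesssim z^{-1/3}(1+z^{-1/3}|z-\nu|)^{-1/4}$ of \cite[Lemma 2.2]{guo}. For the second bound we use Schl\"afli's formula \cite[p.~176]{wat}, which gives
\[
J_\nu(z)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(z\sin u-\nu u)}\,du+O(1/z).
\]
If $\nu/z\ge1+2\eta$, the first derivative test bounds the integral by $C_\eta/z$. If $\nu/z\le1-2\eta$, the critical points $\pm\arccos(\nu/z)$ are uniformly nondegenerate. Stationary phase then gives the stated main term for $e_\nu$, with an error in $J_\nu$ of at most $C_\eta/z$. See also \cite[Lemma 2.5]{guo}.
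\end{proof}

\begin{lem}\label{disp}
Let $\al>1$. There is $c_0>0$ such that, for $R\ge1$, $\rho,\rho'\in[R,4R]$, $|t|\le c_0R$ and $\nu\ge0$,
\[
\Big|\int e^{it\tau}e_\nu(\rho\lambda)e_\nu(\rho'\lambda)\psi(\tau)^2\,d\tau\Big|\lesssim\jb t^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $z(u)=(\rho-\rho'\cos u,\ \rho'\sin u)\in\R^2$ and $y(u)=(\rho^2+\rho'^2+2\rho\rho'\cosh u)^{1/2}$. We use the identity
\begin{multline}\label{product}
J_\nu(\rho\lambda)J_\nu(\rho'\lambda)=\frac1\pi\int_0^\pi J_0(\lambda|z(u)|)\cos\nu u\,du\\
-\frac{\sin\nu\pi}\pi\int_0^\infty J_0(\lambda y(u))e^{-\nu u}\,du .
\end{multline}
To verify it, integrate both sides against $\lambda e^{-p\lambda^2}d\lambda$ with $p>0$. Weber's integrals \cite[\S13.3, \S13.31]{wat} state that
\begin{gather*}
\int_0^\infty J_\nu(\rho\lambda)J_\nu(\rho'\lambda)\lambda e^{-p\lambda^2}d\lambda=\frac1{2p}e^{-\frac{\rho^2+\rho'^2}{4p}}I_\nu\Big(\frac{\rho\rho'}{2p}\Big),\\
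\int_0^\infty J_0(y\lambda)\lambda e^{-p\lambda^2}d\lambda=\frac1{2p}e^{-\frac{y^2}{4p}} .
\end{gather*}
So the two transforms agree by Schl\"afli's formula \cite[\S6.22]{wat},
\[
I_\nu(w)=\frac1\pi\int_0^\pi e^{w\cos u}\cos\nu u\,du-\frac{\sin\nu\pi}\pi\int_0^\infty e^{-w\cosh u-\nu u}\,du .
\]
Uniqueness of the Laplace transform gives \eqref{product}.

Consider the radial function on $\R^2$
\[
\mathcal K_t(z)=\frac1{2\pi}\int_{\R^2}e^{i(z\cdot\xi+t|\xi|^\al)}\chi(|\xi|^\al)^2\,d\xi .
\]
By \eqref{product}, the integral in the lemma is bounded by a constant times
\begin{equation}\label{two}
R\sum_\pm\Big|\int_0^\pi\mathcal K_t(z(u))e^{\pm i\nu u}\,du\Big|+R\int_0^\infty|\mathcal K_t(y(u),0)|\,du .
\end{equation}
For $|t|\le1$ we have $|\mathcal K_t(z)|\lesssim\jb z^{-2}$. For $|t|\ge1$, stationary phase gives
\[
\mathcal K_t(z)=|t|^{-1}e^{ic_\al t|z/t|^{\al'}}a_{\operatorname{sgn}t}(|z/t|)+O\big((t^2+|z|^2)^{-1}\big),
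\]
where $\al'=\al/(\al-1)$, $c_\al\ne0$ and $a_\pm\in C_c^\infty(0,\infty)$. We have $|z(u)|\gtrsim Ru$ on $[0,\pi]$ and $y(u)^2\ge2R^2\cosh u$. Hence the case $|t|\le1$ and the error terms contribute $O(\jb t^{-1})$ to \eqref{two}. If $c_0$ is small, the main term vanishes in the second integral.

In the first integral, $|z(u)|$ is increasing. So the main term is supported in an interval on which $|z(u)|\sim|t|$, and its amplitude has total variation $O(|t|^{-1})$. Since $\al'>1$, the Hessian of $|w|^{\al'}$ is uniformly positive definite on annuli. Also $|z'(u)|=|z''(u)|=\rho'$. Therefore
\[
\Big|\frac{d^2}{du^2}\big(c_\al t|z(u)/t|^{\al'}\pm\nu u\big)\Big|\ge c\frac{R^2}{|t|}-CR\gtrsim\frac{R^2}{|t|}
\]
if $c_0$ is small. By van der Corput's lemma, the contribution of the main term to \eqref{two} is $O(R\cdot|t|^{-1}\cdot|t|^{1/2}R^{-1})=O(|t|^{-1/2})$, uniformly in $\nu$.
\end{proof}

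\end{document}
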